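\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vb}{\underline{b}}
\newcommand{\vm}{\underline{m}}
\newcommand{\vp}{\underline{p}}
\newcommand{\vq}{\underline{q}}
\newcommand{\vt}{\underline{t}}
\newcommand{\vu}{\underline{u}}
\newcommand{\vv}{\underline{v}}
\newcommand{\vw}{\underline{w}}
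\newcommand{\vx}{\underline{x}}
\newcommand{\vy}{\underline{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rad}{rad}
\newcommand{\arad}{\ol{\rad}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}

\title{Multiple Packing:\\Exact Bounds for Lattices and at the Plotkin Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiple packing is a subset of $\bR^n$ that has fewer than $L$ points in every ball of radius $\sqrt{nN}$. We solve two problems about multiple packings exactly, for every $L\ge2$.

First, we extend the Minkowski--Hlawka theorem. As $n\to\infty$, a Haar-random lattice is a multiple packing if its rate is below $\frac12\ln\frac{L-1}{2\pi eNL}-\frac{\ln L}{2(L-1)}$, and is not one if its rate is above. This is the best rate known for arbitrary point sets. The result rests on a sharp inequality that holds in every lattice: if all sublattices of rank less than $L$ have determinant at least one, then no $L$ points are closer together, in mean square, than the vertices of a regular simplex that spans a lattice of determinant one. We also obtain lattice packings for arbitrary norms and for bounded codes.

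Second, we find the largest size of a bounded multiple packing just above the Plotkin point. If the noise exceeds that point by a factor $1+\rho$ with $\rho$ small, the answer is exactly $\lceil1/\rho\rceil$, where the previous upper bound was of order $\rho^{-(L^2-L+2)/(2L)}$. Just below that point, we show that the standard and average-radius notions of multiple packing agree to first order.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $N>0$ and $L\in\bZ_{\ge2}$. A set $\cC\subset\bR^n$ is an \emph{$(N,L-1)$-multiple packing} if no closed ball of radius $\sqrt{nN}$ contains $L$ of its points. It is a \emph{$(P,N,L-1)$-multiple packing} if, in addition, its points have norm at most $\sqrt{nP}$. The case $L=2$ is sphere packing. In general these sets are the list-decodable codes against an adversary who may add any vector of length at most $\sqrt{nN}$. An \emph{average-radius} multiple packing meets a stronger condition: any $L$ of its points have mean squared distance more than $nN$ from their centroid. Following Zhang and Vatedka \cite{ZVmain}, we write $C_{L-1}(N)$ and $C_{L-1}(P,N)$ for the largest asymptotic rates, and add a bar for the average-radius variant.

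The best known lower bounds on these rates involve the constant
\begin{equation}
\sigma_L\coloneqq\max_{0\le s\le1}(s-s^L)=\frac{L-1}{L}\,L^{-1/(L-1)}.
\label{eqn:sigma}
\end{equation}
For $N\le\frac{L-1}{L}P$ they read
\begin{align}
\ol C_{L-1}(N)&\ge\frac12\ln\frac{\sigma_L}{2\pi eN},\label{eqn:zv-unbdd}\\
\ol C_{L-1}(P,N)&\ge\frac12\ln\frac{\sigma_LP}{N}+\frac{1}{2(L-1)}\ln\frac{P}{P-N}.\label{eqn:zv-bdd}
\end{align}
Both expressions go back to Blinovsky \cite{Bli99,Bli05}, and the bounds are proved in \cite{ZVic,ZVmain}. The proofs sample points independently and delete one point from every bad list. This paper answers two questions that those works leave open.

The first concerns lattices. For $L=2$, the Minkowski--Hlawka theorem \cite{Hla43,Sie45} says that lattices attain \eqref{eqn:zv-unbdd}. For $L\ge3$ its proof breaks down. Points cannot be deleted from a lattice, and a list of lattice points may be affinely dependent, in which case it does not behave like $L$ independent points. In \cite{ZVlat}, lattices at distance $\delta$ from the list-decoding capacity were shown to have list size $2^{O(\frac1\delta\log^2\frac1\delta)}$, and it was conjectured that $O(\frac1\delta\log\frac1\delta)$ is achievable. We prove that lattices lose nothing at all: they attain \eqref{eqn:zv-unbdd} for every $L$, and this is the exact threshold for a random lattice.

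The second concerns the \emph{Plotkin point} $N/P=\frac{L-1}{L}$, at which the rate of bounded packings drops to zero. For $N=\frac{L-1}{L}P(1+\rho)$ with $\rho>0$, the size of a packing is bounded independently of $n$. Alon, Bukh and Polyanskiy \cite{ABP} placed the optimal size between $\Omega(1/\rho)$ and $O(\rho^{-(L^2-L+2)/(2L)})$, and its true dependence on $\rho$ is recorded as open in \cite{ZVmain}. We determine it exactly for all small $\rho$. The method also bears on another question of \cite{ZVmain}, namely whether the two notions of multiple packing have the same capacity.

We do not determine $C_{L-1}(N)$, or $C_{L-1}(P,N)$ where it is positive. Our lattices match \eqref{eqn:zv-unbdd} and do not exceed it.

\section{Related works}
\label{sec:related}

List decoding of particular lattices is studied in \cite{GP12,MP20}. For random lattices, Ordentlich, Regev and Weiss \cite{ORW} and Lund \cite{Lun26} bound the number of points in every translate of a convex body whose volume is polynomial in $n$. The multiplicity then grows with $n$, whereas ours is fixed.

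The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD} bounds the number of points in a ball for lattices whose sublattices all have determinant at least one; see also \cite{LRR26}. It covers all radii, with bounds that depend on the dimension. Our Theorem~\ref{thm:det} covers only radii below one, but there it is sharp and free of the dimension. The determinants of sublattices of a random lattice were estimated by Thunder \cite{Thu98} and by Shapira and Weiss \cite{SW14}.

Over finite fields, the analogue of a random lattice is a random linear code. Lists of low rank were first controlled by Guruswami, H{\aa}stad and Kopparty \cite{GHK}. A general theory of thresholds was developed in \cite{MRRSW}, and sharp list sizes were obtained recently in \cite{Sil26,YZ26}.

For $L=2$, the optimal size above the Plotkin point is due to Rankin \cite{Ran55}. The location of the Plotkin point for general $L$ follows from work of Blachman and Few \cite{BF63}. Just below that point their upper bound on the rate is linear in the distance to it. Blinovsky and Litsyn \cite{BL11} improved it at low rates, with a bound that has to be evaluated numerically.

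\section{Our results}
\label{sec:results}

\subsection{Unbounded packings}

For a lattice $\Lambda$, let $\tau_k(\Lambda)$ be the least value of $\det(M)^{1/\rank M}$ over its sublattices $M$ of rank between $1$ and $k$. Theorem~\ref{thm:det} states that any $L$ distinct points of \emph{any} lattice satisfy
\begin{equation}
\arad^2(\vx_1,\dots,\vx_L)\ge\sigma_L\,\tau_{L-1}(\Lambda)^2,
\label{eqn:intro-det}
\end{equation}
where the left side is the mean squared distance to the centroid. The root lattice $A_{L-1}$ gives equality.

Theorem~\ref{thm:random} applies this to a Haar-random lattice and proves a matching converse. Under both notions of multiple packing, the threshold rate is exactly
\begin{equation}
\frac12\ln\frac{\sigma_L}{2\pi eN}=\frac12\ln\frac{L-1}{2\pi eNL}-\frac{\ln L}{2(L-1)}.
\label{eqn:threshold}
\end{equation}

Theorem~\ref{thm:norms} treats arbitrary norms, including the $\ell_p$ norms asked about in \cite{ZVmain}. Every convex body has a lattice arrangement of density $\sigma_L^{\,n+o(n)}$ that covers no point $L$ times.

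\subsection{Bounded packings}

Theorem~\ref{thm:bounded} shows that \eqref{eqn:zv-bdd} is attained by the points of a lattice coset inside a ball, after an exponentially small fraction of them is removed.

Theorem~\ref{thm:plotkin} shows that the regular simplex is an optimal code under the standard notion once the number of points is large in terms of $L$. Hence, for small $\rho>0$ and $N=\frac{L-1}{L}P(1+\rho)$, the largest $(P,N,L-1)$-multiple packing has exactly
\begin{equation}
\lceil1/\rho\rceil
\label{eqn:intro-plotkin}
\end{equation}
points in every dimension $n\ge\lceil1/\rho\rceil-1$.

On the other side of the Plotkin point, write $N_\rho=\frac{L-1}{L}P(1-\rho)$. Corollary~\ref{cor:low} gives, for small $\rho>0$,
\begin{equation}
\ol C_{L-1}(P,N_\rho)\le C_{L-1}(P,N_\rho)\le\ol C_{L-1}\big(P,N_{\rho+O_L(\rho^2)}\big).
\label{eqn:intro-low}
\end{equation}
It also gives $C_{L-1}(P,N_\rho)=O_L(\rho^2\ln\frac1\rho)$. For comparison, the lower bound \eqref{eqn:zv-bdd} is asymptotic to $L\rho^2/4$, and the upper bound of \cite{BF63,ZVmain} is asymptotic to $\rho/2$.

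\section{List-decoding capacity for large $L$}
\label{sec:large-L}

As $L\to\infty$, the unbounded and bounded capacities tend to $\frac12\ln\frac{1}{2\pi eN}$ and $\frac12\ln\frac PN$ respectively \cite{ZVmain}. The threshold \eqref{eqn:threshold} tells us the list size with which lattices approach these limits. The numbers $\sigma_L$ increase strictly to $1$. With $\sigma_1\coloneqq0$, define
\[
L^*(\delta)\coloneqq\max\{L\ge1:\sigma_L<e^{-2\delta}\}.
\]
Since $\ln(1/\sigma_L)=(1+o(1))\frac{\ln L}{L}$, we have $L^*(\delta)=(1+o(1))\frac{1}{2\delta}\ln\frac1\delta$ as $\delta\to0$.

\begin{corollary}
\label{cor:list}
Let $\delta>0$ be such that $e^{-2\delta}$ is not one of the $\sigma_L$. Take a Haar-random lattice of rate $\frac12\ln\frac1{2\pi eN}-\delta$. With probability $1-e^{-\Omega(n)}$, the largest number of its points in a ball of radius $\sqrt{nN}$ is exactly $L^*(\delta)$.
\end{corollary}

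\begin{proof}
The rate is below \eqref{eqn:threshold} when $\sigma_L>e^{-2\delta}$, and above it when $\sigma_L<e^{-2\delta}$. Apply Theorem~\ref{thm:random} with $L=L^*(\delta)+1$ and, if $L^*(\delta)\ge2$, with $L=L^*(\delta)$.
\end{proof}

By averaging over shifts, some coset of such a lattice meets $\cB^n(\sqrt{nP})$ in a code of rate at least $\frac12\ln\frac PN-\delta-o(1)$, with no larger list size. This proves the list-size conjecture of \cite{ZVlat} for lattices and for lattice codes with spherical shaping.

\section{Our techniques}
\label{sec:techniques}

The difficulty with lattices lies in affinely dependent lists. We handle all of them by one induction. Choose a facet of the convex hull of the list. The points off that facet lie in parallel lattice layers, all on the same side of it. We apply the induction hypothesis to the points on the facet and, separately, to the points off it. Because the latter lie on one side, the two estimates multiply with no loss.

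We run this induction twice. In Section~\ref{sec:det} it bounds a product of distances, which gives \eqref{eqn:intro-det}. In Section~\ref{sec:convex} it bounds the volume of an intersection of translates of convex bodies. Grouping a list along a flag of subspaces, and inducting on its size, resembles the argument of Chen and Zhang \cite{CZ25} for folded Reed--Solomon codes. The use of faces of the convex hull is what makes it work over the reals.

Near the Plotkin point we start, as in \cite{Bli99,ABP}, from Ramsey's theorem and from the fact that the Chebyshev radius of a nearly regular simplex is close to its average radius. Rather than searching for a nearly regular list, we show that a single large positive inner product already produces a bad list. Once all inner products are bounded above, the difference between the two radii is quadratic in the deviations from a regular simplex. An $L^1$ inequality shows that some list gains an amount linear in those deviations.

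\section{Organization of the paper}

Sections~\ref{sec:notation}--\ref{sec:def} collect notation, quoted results and definitions. Section~\ref{sec:det} proves the deterministic inequality, and Section~\ref{sec:random} derives the threshold for random lattices. Section~\ref{sec:convex} deals with convex bodies and bounded lattice codes. Section~\ref{sec:ub} contains the upper bounds and does not use lattices. Section~\ref{sec:open} lists open questions.

\section{Notation}
\label{sec:notation}

Points of Euclidean space are underlined, and $\norm{\cdot}$ is the Euclidean norm. We write $|\cdot|$ for cardinality or Lebesgue volume, and $[k]=\{1,\dots,k\}$. The ball of radius $r$ about the origin is $\cB^n(r)$, and $V_n=|\cB^n(1)|$. We set $r_n\coloneqq V_n^{-1/n}$, so that
\[
|\cB^n(\sqrt s\,r_n)|=s^{n/2},\qquad r_n^2=(1+o(1))\frac{n}{2\pi e}.
\]
A convex body is a compact convex set with nonempty interior. Lattices need not have full rank, and $\det\{0\}=1$. A $k$-tuple of vectors is identified with the matrix that has them as columns. Unless stated otherwise, asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

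\section{Preliminaries}
\label{sec:prelim}

A \emph{Haar-random lattice} is drawn from the $\mathrm{SL}_n(\bR)$-invariant probability measure on full-rank lattices of determinant one in $\bR^n$.

\begin{theorem}[Siegel \cite{Sie45}, Rogers \cite{Rog55}]
\label{thm:siegel}
Let $\Lambda$ be Haar-random and $1\le k<n$. For every Borel function $f\ge0$ on $\bR^{n\times k}$,
\[
\bE\sum_{B\in\Lambda^k,\ \rank B=k}f(B)=\int f(B)\,dB.
\]
\end{theorem}

The map $B\mapsto B^\top B$ sends Lebesgue measure to $\prod_{i=0}^{k-1}\frac{(n-i)V_{n-i}}{2}\cdot\det(G)^{(n-k-1)/2}dG$ on positive definite matrices \cite[Sec.~2.1]{Mui82}. So the rescaled lattice $\widetilde\Lambda\coloneqq\Lambda/r_n$ satisfies, for Borel $g\ge0$,
\begin{equation}
\bE\sum_{B\in\widetilde\Lambda^k,\ \rank B=k}g(B^\top B)=\kappa_{n,k}\int_{G\succ0}g(G)\det(G)^{(n-k-1)/2}\,dG,
\label{eqn:gram}
\end{equation}
where $\kappa_{n,k}=\prod_{i=0}^{k-1}\frac{(n-i)V_{n-i}}{2V_n}=e^{o(n)}$.

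\begin{fact}[{\cite[Chs.~V and VIII]{Cas}, \cite{Gra84}}]
\label{fact:lattice}
Let $M$ be a lattice of rank $k$.
\begin{enumerate}
\item Its successive minima satisfy $\lambda_1\cdots\lambda_k\le2^k\det(M)/V_k$.
\item If it contains $k$ independent vectors of norm at most $\beta$, it has a basis of vectors of norm at most $k\beta$.
\item Any two sublattices satisfy $\det(M_1+M_2)\det(M_1\cap M_2)\le\det(M_1)\det(M_2)$.
\end{enumerate}
\end{fact}

\begin{fact}[Rogers--Shephard \cite{RS57}]
\label{fact:rs}
Every convex body $\cK\subset\bR^n$ has $|\cK-\cK|\le4^n|\cK|$.
\end{fact}

\begin{theorem}[Kabatiansky--Levenshtein \cite{KL78}]
\label{thm:kl}
Let $0<s<1$ and $a=\frac12\big((1-s^2)^{-1/2}-1\big)$. A set of unit vectors in $\bR^n$ with pairwise inner products at most $s$ has size at most $\exp\big(n[(1+a)\ln(1+a)-a\ln a+o(1)]\big)$.
\end{theorem}

\section{Basic definitions and facts}
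\label{sec:def}

An \emph{$L$-list} is a set of $L$ distinct points.

\begin{definition}[Radii]
The squared Chebyshev radius and squared average radius of an $L$-list $\cL$ with centroid $\vm$ are
\begin{align}
\rad^2(\cL)&\coloneqq\min_{\vy}\max_{\vx\in\cL}\norm{\vx-\vy}^2,\notag\\
\arad^2(\cL)&\coloneqq\frac1L\sum_{\vx\in\cL}\norm{\vx-\vm}^2=\frac1L\sum_{\vx\in\cL}\norm{\vx}^2-\norm{\vm}^2.
\label{eqn:avg}
\end{align}
We write $\rad_L^2(\cC)$ and $\arad_L^2(\cC)$ for their minima over the $L$-lists in $\cC$.
\end{definition}

We always have $\arad^2\le\rad^2$. A set $\cC$ is a multiple packing when $\rad_L^2(\cC)>nN$, and an average-radius multiple packing when $\arad_L^2(\cC)>nN$. The \emph{rate} of a bounded code is $\frac1n\ln|\cC|$. The rate of a full-rank lattice is $-\frac1n\ln\det\Lambda$. A Haar-random lattice of rate $R$ means $e^{-R}\Lambda$ with $\Lambda$ Haar-random.

\begin{definition}[Sublattice determinants]
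For a nonzero lattice $\Lambda$ and $k\ge1$, let
\[
\tau_k(\Lambda)\coloneqq\min\big\{\det(M)^{1/\rank M}:M\subset\Lambda\text{ a sublattice},\ 1\le\rank M\le k\big\}.
\]
For a finite nonempty $\cL\subset\Lambda$, let $\Lambda_\cL\coloneqq\Lambda\cap\spn(\cL-\cL)$.
\end{definition}

\begin{lemma}
\label{lem:An}
The lattice $A_{L-1}=\{z\in\bZ^L:\sum_iz(i)=0\}$ has $\tau_{L-1}(A_{L-1})^2=L^{1/(L-1)}$.
\end{lemma}

\begin{proof}
Write a basis of a sublattice of rank $j$ as the columns of an $L\times j$ integer matrix, and fix $j$ independent rows. All the rows sum to zero, so each row lies in the span of the others. Hence each of the $j$ fixed rows can be exchanged for a row outside the fixed set without losing independence. This gives $j+1$ nonzero maximal minors. By the Cauchy--Binet formula, the squared determinant is at least $j+1$. Finally, $(j+1)^{1/j}$ decreases in $j$, and $\det(A_{L-1})^2=L$.
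\end{proof}

\section{Lower bounds via sublattice determinants}
\label{sec:det}

\begin{theorem}
\label{thm:det}
Every nonzero lattice $\Lambda$ and every $L\in\bZ_{\ge2}$ satisfy
\[
\arad_L^2(\Lambda)\ge\sigma_L\,\tau_{L-1}(\Lambda)^2.
\]
Equality holds for $\Lambda=A_{L-1}$.
\end{theorem}

\begin{remark}
For $L=2$ this is the identity relating the packing radius to the shortest vector. For large $L$ it says the following, in any dimension. If all sublattices have determinant at least one, a ball of squared radius $1-\eps$ contains at most $(1+o(1))\frac1\eps\ln\frac1\eps$ lattice points as $\eps\to0$.
\end{remark}

The theorem follows from an inequality of Hadamard type that needs no independence assumption.

\begin{lemma}
\label{lem:product}
Let $\Lambda$ be a lattice in a Euclidean space $E$, with $\tau_{L-1}(\Lambda)\ge1$. For every $\cL\subset\Lambda$ with $1\le|\cL|\le L$ and every $\vy\in E$,
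\begin{equation}
\prod_{\vx\in\cL}\norm{\vx-\vy}\ \ge\ \det(\Lambda_\cL)\,\dist(\vy,\conv\cL)\ \ge\ \dist(\vy,\conv\cL).
\label{eqn:product}
\end{equation}
\end{lemma}

\begin{proof}
The second inequality holds because $\Lambda_\cL$ has rank at most $L-1$. We prove the first by induction on $|\cL|$. For a single point it is an equality.

Let $|\cL|\ge2$, and let $\vp$ be the point of $\conv\cL$ nearest to $\vy$. Choose a facet $\cF$ of the polytope $\conv\cL$, and take it to contain $\vp$ if $\vp$ is on the relative boundary. Split $\cL$ into the nonempty sets $\cL'=\cL\cap\cF$ and $\cL''=\cL\setminus\cF$. Fix $\vx_0\in\cL'$ and put $W=\spn\Lambda_{\cL'}$.

The lattice $\Lambda_{\cL'}$ is primitive of corank one in $\Lambda_\cL$, so $\Lambda_\cL=\Lambda_{\cL'}\oplus\bZ\vb$ for some $\vb$. All points of $\cL''$ lie strictly on one side of $\aff\cF$. After changing the sign of $\vb$ if necessary, each of them therefore has the form
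\[
\vx_0+\vw+z\vb,\qquad \vw\in W,\quad z\ge1.
\]
The same is then true of every point of $\conv\cL''$. For $\vq\in E$ put $W_{\vq}=W+\bR(\vx_0-\vq)$. Since $\vx_0+\vw+z\vb-\vq\in z\vb+W_{\vq}$, the induction hypothesis for $\cL''$ gives
\begin{equation}
\prod_{\vx\in\cL''}\norm{\vx-\vq}\ge\dist(\vq,\conv\cL'')\ge\dist(\vb,W_{\vq}).
\label{eqn:off}
\end{equation}
The induction hypothesis for $\cL'$ gives
\begin{equation}
\prod_{\vx\in\cL'}\norm{\vx-\vy}\ge\det(\Lambda_{\cL'})\dist(\vy,\cF).
\label{eqn:on}
\end{equation}

\emph{Case 1: $\vp$ is on the relative boundary.} Then $\vp\in\cF$. Hence $W_{\vp}=W$ and $\dist(\vy,\cF)=\norm{\vy-\vp}$. The nearest-point property gives $\norm{\vx-\vy}\ge\norm{\vx-\vp}$ for all $\vx\in\cL''$. Multiply \eqref{eqn:on} by \eqref{eqn:off} with $\vq=\vp$. As $\det(\Lambda_{\cL'})\dist(\vb,W)=\det(\Lambda_\cL)$, we obtain \eqref{eqn:product}.

\emph{Case 2: $\vp$ is in the relative interior.} Then $\norm{\vy-\vp}=\dist(\vy,\aff\cL)$. Multiply \eqref{eqn:on} by \eqref{eqn:off} with $\vq=\vy$, and use $\dist(\vy,\cF)\ge\dist(\vx_0-\vy,W)$. This gives
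\[
\prod_{\vx\in\cL}\norm{\vx-\vy}\ge\det(\Lambda_{\cL'})\,\dist(\vx_0-\vy,W)\,\dist(\vb,W_{\vy}).
\]
The right side is the volume of the parallelepiped spanned by a basis of $\Lambda_{\cL'}$, the vector $\vx_0-\vy$ and the vector $\vb$. Computing that volume with the last two vectors interchanged gives $\det(\Lambda_\cL)\dist(\vy,\aff\cL)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Scale so that $\tau_{L-1}(\Lambda)=1$, and let $\cL\subset\Lambda$ be an $L$-list. Add one dimension to the ambient space, and place $\vy$ at height $t>0$ above the centroid of $\cL$. By Lemma~\ref{lem:product} and the inequality of arithmetic and geometric means,
\[
t^2\le\prod_{\vx\in\cL}\norm{\vx-\vy}^2\le\big(\arad^2(\cL)+t^2\big)^L.
\]
Putting $t^2=s^L$ gives $\arad^2(\cL)\ge s-s^L$ for every $s>0$. Now use \eqref{eqn:sigma}.

In $A_{L-1}$, the points $e_i-e_L$ for $i\in[L]$ form a regular simplex with $\arad^2=\rad^2=\frac{L-1}{L}$. By Lemma~\ref{lem:An} this equals $\sigma_L\tau_{L-1}(A_{L-1})^2$.
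\end{proof}

\section{Exact asymptotics of random lattices}
\label{sec:random}

\begin{theorem}
\label{thm:random}
Fix $L\in\bZ_{\ge2}$ and $\eps>0$. With probability $1-e^{-\Omega(n)}$, a Haar-random lattice $\Lambda$ satisfies
\begin{equation}
(1-\eps)\,\sigma_Lr_n^2\le\arad_L^2(\Lambda)\le\rad_L^2(\Lambda)\le(1+\eps)\,\sigma_Lr_n^2.
\label{eqn:random}
\end{equation}
Consequently, with probability $1-e^{-\Omega(n)}$, a Haar-random lattice of rate $R$ is an $(N,L-1)$-average-radius multiple packing if $R$ is below \eqref{eqn:threshold}, and is not an $(N,L-1)$-multiple packing if $R$ is above \eqref{eqn:threshold}.
\end{theorem}

The second statement follows from \eqref{eqn:random} by comparing $e^{-2R}\sigma_Ln/(2\pi e)$ with $nN$. To prove \eqref{eqn:random} we work with $\widetilde\Lambda=\Lambda/r_n$. Both halves use the following estimate.

\begin{lemma}
\label{lem:count}
Fix $l\in\bZ_{\ge1}$, $\beta,\theta>0$ and $a\ge0$. Let $M$ range over the sublattices of $\widetilde\Lambda$ that have rank $l$ and determinant at most $\theta$, and that contain $l$ independent vectors of norm at most $\beta$. Then
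\[
\bE\sum_M\det(M)^{-a}\le\theta^ne^{o(n)}.
\]
\end{lemma}

\begin{proof}
By Fact~\ref{fact:lattice}, each $M$ has a basis whose Gram matrix $G$ has entries bounded by $(l\beta)^2$, and $\det G\le\theta^2$. Such matrices form a bounded set that does not depend on $n$. For large $n$, the integrand $\det(G)^{(n-l-1-a)/2}$ supplied by \eqref{eqn:gram} is at most $\theta^{n-l-1-a}$ on that set.
\end{proof}

\subsection{The lower bound in \eqref{eqn:random}}

Fix $0<\lambda<1$. By Theorem~\ref{thm:det}, it is enough to show that $\tau_{L-1}(\widetilde\Lambda)<\lambda$ has probability $e^{-\Omega(n)}$. This is known \cite{Thu98,SW14}, and we include the short argument.

If $\tau_{L-1}(\widetilde\Lambda)<\lambda$, take a sublattice $M$ of least rank $l$ with $\det M<\lambda^l$. If $l\ge2$, then all nonzero vectors of $\widetilde\Lambda$ have norm at least $\lambda$. So Fact~\ref{fact:lattice} gives $\lambda_l(M)\le2^l/V_l$, and this also holds for $l=1$. By Lemma~\ref{lem:count}, the expected number of such $M$ is at most $\lambda^{ln}e^{o(n)}$. Sum over $l\le L-1$.

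\subsection{The upper bound in \eqref{eqn:random}}

Put $k=L-1$. Let $G_0$ be the Gram matrix of the basis $e_i-e_L$, $i\in[k]$, of $A_k$, scaled to have determinant one. Choose $1<\alpha<\alpha'\le1+\eps$ with
\[
\theta\coloneqq(\alpha')^k\alpha^{-1/2}<\alpha^k.
\]
Let $\cG=\{G:\alpha G_0\preceq G\preceq\alpha'G_0\}$, and let $X$ count the $B\in\widetilde\Lambda^k$ with $B^\top B\in\cG$.

Given such a $B$, the origin and the columns of $B$ form an $L$-list. It is the image of a regular simplex of squared circumradius $\sigma_L$ under a linear map of squared norm at most $\alpha'$. So $X>0$ implies $\rad_L^2(\widetilde\Lambda)\le(1+\eps)\sigma_L$.

The set $\cG$ has nonempty interior, so \eqref{eqn:gram} gives
\[
\bE X\ge\alpha^{kn/2}e^{-o(n)}.
\]
Now $X^2$ counts pairs $(B,B')$. By Theorem~\ref{thm:siegel}, the pairs of total rank $2k$ contribute exactly $(\bE X)^2$ to $\bE X^2$.

For any other pair, the lattices $M=B\bZ^k$ and $M'=B'\bZ^k$ have a nonzero intersection. Lemma~\ref{lem:An} and $B^\top B\succeq\alpha G_0$ show that $\det(M\cap M')\ge\alpha^{1/2}$. Also $\det M,\det M'\le(\alpha')^{k/2}$. So by Fact~\ref{fact:lattice}, the lattice $M^+=M+M'$ has $\det M^+\le\theta$.

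The lattice $M^+$ has some rank $l<2k$, and is generated by vectors of norm at most $\beta=\sqrt{2\alpha'}$. It therefore has a fundamental parallelepiped of diameter at most $l^2\beta$. Comparing volumes, it has $O(1/\det M^+)$ vectors of norm at most $\beta$. Thus each $M^+$ arises from $O(\det(M^+)^{-2k})$ pairs. Lemma~\ref{lem:count} now gives $\operatorname{Var}X\le\theta^ne^{o(n)}$. By Chebyshev's inequality,
\[
\Pr[X=0]\le(\theta/\alpha^k)^ne^{o(n)}=e^{-\Omega(n)}.
\]
This completes the proof of Theorem~\ref{thm:random}. \hfill$\square$

\section{Lower bounds via intersections of translates}
\label{sec:convex}

Let $\cK_1,\dots,\cK_J\subset\bR^n$ be convex bodies. A \emph{labelled list} is a list $\cL$ together with a map $c\colon\cL\to[J]$. Define
\[
I(\cL)\coloneqq\Big|\bigcap_{\vx\in\cL}(\cK_{c(\vx)}-\vx)\Big|,\qquad\Pi(\cL)\coloneqq\prod_{\vx\in\cL}|\cK_{c(\vx)}|.
\]
Neither quantity changes when $\cL$ is translated. For a Poisson process of unit intensity, the sum of $I/\Pi$ over $d$-lists has a bounded mean per unit volume. The next theorem says that a typical lattice does nearly as well.

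\begin{theorem}
\label{thm:moments}
Fix $L\in\bZ_{\ge2}$, $J\in\bZ_{\ge1}$ and $\Gamma\ge1$. Suppose that $\cK_1,\dots,\cK_J$ lie in a convex body $\cK^*$ of volume at most $\Gamma^n$. With probability $1-O(1/n)$, a Haar-random lattice $\Lambda$ satisfies
\begin{equation}
\sum_{\cL}\frac{I(\cL)}{\Pi(\cL)}\le n^{d-1}\qquad\text{for all }2\le d\le L,
\label{eqn:moments}
\end{equation}
where the sum is over labelled $d$-lists in $\Lambda$ up to translation. The implied constant depends only on $L$, $J$ and $\Gamma$.
\end{theorem}

\begin{proof}
Call a labelled $d$-list \emph{tame} if $I\le n^{d-1}\Pi$. Single points are tame. We use the same word for indexed families in which points may repeat.

\emph{Step 1: finitely many configurations.}
The \emph{index} of an independent tuple $B\in\Lambda^k$ is the index of $B\bZ^k$ in $\Lambda\cap\spn B$. A tuple of index $q$ equals $B^*H$, where $B^*\in\Lambda^k$ and $H$ is an integer matrix of determinant $q$ in Hermite normal form. There are at most $q^{k^2}$ such matrices, and $B^*\mapsto B^*H$ multiplies volume by $q^n$.

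Put $Q=\lceil(8\Gamma)^L\rceil$ and let $k\le L-1$. By Theorem~\ref{thm:siegel} and Fact~\ref{fact:rs}, the expected number of independent $k$-tuples of lattice vectors in $\cK^*-\cK^*$ with index at least $Q$ is at most
\[
(4\Gamma)^{nk}\sum_{q\ge Q}q^{k^2-n}=O(2^{-n}).
\]
Let $\mathsf E$ be the event that there are none, for all $k\le L-1$.

Call a finite set $\cZ\subset\bZ^k$ a \emph{staircase} if it is the disjoint union of $\{0\}$ and nonempty sets $\cZ_1,\dots,\cZ_k$, where every $z\in\cZ_j$ has $z(j)\ge1$ and $z(i)=0$ for $i>j$.

Let $\cL\subset\Lambda$ be a list of affine dimension $k\ge1$ with at most $L$ points. Choose faces $\{\vx_0\}=\cF_0\subset\dots\subset\cF_k=\conv\cL$ with $\dim\cF_j=j$. Choose a basis $U=(\vu_1,\dots,\vu_k)$ of $\Lambda_\cL$ such that $\vu_1,\dots,\vu_j$ generate $\Lambda_{\cL\cap\cF_j}$ for each $j$. Since $\cF_j$ lies on one side of its facet $\cF_{j-1}$, the signs of the $\vu_j$ can be chosen so that $\cL=\vx_0+U\cZ$ for a staircase $\cZ$.

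Suppose that $\mathsf E$ holds and $I(\cL)>0$. Then $\cL-\cL\subset\cK^*-\cK^*$, so every $k\times k$ determinant formed from elements of $\cZ$ is less than $Q$ in absolute value. Pick one element from each $\cZ_j$. These form an upper triangular matrix with positive diagonal entries less than $Q$. A unipotent upper triangular change of basis keeps $\cZ$ a staircase and brings all entries of this matrix into $[0,Q)$. By Cramer's rule, all coordinates of all elements of $\cZ$ are then at most $LQ^2$ in absolute value.

So on $\mathsf E$ we need only the labelled staircases with at most $L$ elements and coordinates bounded by $LQ^2$. Their number depends only on $L$, $J$ and $\Gamma$.

\emph{Step 2: one configuration.}
Fix a labelled staircase $\cZ\subset\bZ^k$ with $d\ge2$ elements. Let $T(U)$ be the indicator that $U\cZ_1,\dots,U\cZ_k$ are all tame. We claim that
\begin{equation}
\int_{\bR^{n\times k}}I(U\cZ)\,T(U)\,dU\le n^{d-1-k}\,\Pi(\cZ).
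\label{eqn:stair}
\end{equation}
The left side is the volume of the set of $(\vy,\vu_1,\dots,\vu_k)$ such that $\vy\in\cK_{c(0)}$ and, for each $j\in[k]$,
\begin{equation}
\vy+Uz\in\cK_{c(z)}\ \text{ for all }z\in\cZ_j,\qquad\text{and }U\cZ_j\text{ is tame}.
\label{eqn:condj}
\end{equation}
Condition \eqref{eqn:condj} involves only $\vy,\vu_1,\dots,\vu_j$. Fix $\vy,\vu_1,\dots,\vu_{j-1}$, and let $\cU$ be the set of $\vu_j$ that satisfy it.

If $\cU$ is nonempty, pick $\vu^*\in\cU$. For $z\in\cZ_j$, let $\vx_z$ be the value of $\vy+Uz$ at $\vu_j=\vu^*$. Whenever $\vu^*+\vv\in\cU$, both $\vx_z$ and $\vx_z+z(j)\vv$ lie in $\cK_{c(z)}$. Since $z(j)\ge1$, convexity puts $\vx_z+\vv$ in $\cK_{c(z)}$ as well. Therefore
\[
\cU-\vu^*\subset\bigcap_{z\in\cZ_j}(\cK_{c(z)}-\vx_z).
\]
The family $(\vx_z)$ is tame, so $|\cU|\le n^{|\cZ_j|-1}\Pi(\cZ_j)$. Integrating over $\vu_k,\dots,\vu_1$ and then $\vy$ proves \eqref{eqn:stair}.

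\emph{Step 3: induction on $d$.}
Let $S_d$ be the sum of $I(U\cZ)T(U)/\Pi(\cZ)$ over the labelled staircases of size $d$ from Step~1 and over all independent tuples $U\in\Lambda^k$. By Theorem~\ref{thm:siegel} and \eqref{eqn:stair}, $\bE S_d=O(n^{d-2})$. So with probability $1-O(1/n)$, the event $\mathsf E$ holds and $S_d\le n^{d-1}$ for all $2\le d\le L$.

Assume this, and suppose that all labelled lists in $\Lambda$ with fewer than $d$ points are tame. Then every labelled $d$-list with $I>0$ is counted in $S_d$, up to translation. This proves \eqref{eqn:moments} for $d$, and in particular shows that all labelled $d$-lists are tame.
\end{proof}

\subsection{Arbitrary norms}

For a convex body $\cK$ with the origin in its interior, write $\norm{\vx}_\cK=\min\{t\ge0:\vx\in t\cK\}$. No symmetry is assumed.

\begin{theorem}
\label{thm:norms}
Fix $L\in\bZ_{\ge2}$ and $\eps>0$, and let $|\cK|=1$. With probability $1-O(1/n)$, uniformly in $\cK$, a Haar-random lattice satisfies
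\[
\frac1L\sum_{\vx\in\cL}\norm{\vx-\vy}_\cK>\sigma_L-\eps
\]
for all of its $L$-lists $\cL$ and all $\vy\in\bR^n$. In particular, no translate of $(\sigma_L-\eps)\cK$ contains $L$ lattice points.
\end{theorem}

\begin{remark}
By averaging, some translate of $L^{1/n}\cK$ contains $L$ points of any lattice of determinant one. Since $\sigma_L\to1$, lattices achieve the list-decoding capacity of every norm. The constant $\sigma_L$ is also what random coding with expurgation guarantees for all convex bodies. Indeed, Schneider \cite{Sch70} showed that the lists that fit in a translate of $\cK$, taken with one point at the origin, have volume at most $\binom{nL}{n}=\sigma_L^{-n(L-1)+o(n)}$, with equality for simplices.
\end{remark}

\begin{proof}
Put $\gamma=\eps/2$ and $t=L^{-L/(L-1)}$, so that $t^{1/L}-t=\sigma_L$. Apply Theorem~\ref{thm:moments} to the bodies $\cK_j=j\gamma\cK$ for $j\le\lceil(L+1)/\gamma\rceil$.

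Suppose that $\cL$ and $\vy$ have mean distance at most $\sigma_L-\eps$. Label each $\vx\in\cL$ with the least $j$ such that $j\gamma\ge\norm{\vx-\vy}_\cK+t$. Then $t\cK-\vy$ lies in every $\cK_{c(\vx)}-\vx$. By \eqref{eqn:moments} and the inequality of arithmetic and geometric means,
\[
t^n\le I(\cL)\le n^{L-1}\Pi(\cL)\le n^{L-1}(\sigma_L-\eps+t+\gamma)^{nL}=n^{L-1}(t^{1/L}-\gamma)^{nL}.
\]
This is false for large $n$.
\end{proof}

\subsection{Bounded packings}

\begin{theorem}
\label{thm:bounded}
Let $L\in\bZ_{\ge2}$ and $0<N<\frac{L-1}{L}P$. Let $R>0$ be less than the right side of \eqref{eqn:zv-bdd}. For all large $n$, some lattice coset has at least $\frac12e^{nR}$ points in $\cB^n(\sqrt{nP})$, and these form a $(P,N,L-1)$-average-radius multiple packing after a fraction $e^{-\Omega(n)}$ of them is removed.
\end{theorem}

\begin{proof}
We first count lists. Fix $s,\eps>0$. We claim that, with probability $1-O(1/n)$, the number of $L$-lists in a Haar-random lattice with $\arad^2\le sr_n^2$, up to translation, is at most
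\begin{equation}
e^{\eps n}(s/\sigma_L)^{n(L-1)/2}.
\label{eqn:lists}
\end{equation}
Put $t=s/(L-1)$ and fix a small $\gamma>0$. Apply Theorem~\ref{thm:moments} to the balls $\cK_j=\cB^n(\sqrt{j\gamma}\,r_n)$ for $j\le\lceil(Ls+t)/\gamma\rceil+1$. Given such a list with centroid $\vm$, label $\vx$ with the least $j$ such that $j\gamma\ge\norm{\vx-\vm}^2/r_n^2+t+\gamma$. Then $\Pi\le(s+t+2\gamma)^{nL/2}$.

For $\vv$ uniform in $\cB^n(\sqrt t\,r_n)$ and any $\vu$, we have $\bE\inprod{\vv}{\vu}^2\le tr_n^2\norm{\vu}^2/n$. So for large $n$, at least half of that ball satisfies $2\inprod{\vv}{\vx-\vm}\le\gamma r_n^2$ for every $\vx$ in the list. For these $\vv$, the point $\vv-\vm$ lies in every $\cK_{c(\vx)}-\vx$. Hence $I\ge\frac12t^{n/2}$. By \eqref{eqn:moments}, the number of lists is at most $2n^{L-1}t^{-n/2}(s+t+2\gamma)^{nL/2}$. Since $(s+t)^L/t=(s/\sigma_L)^{L-1}$, the claim follows for small $\gamma$.

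Now put $p=e^{2R}$ and $\nu=pN/P$. After scaling, we may use the ball $\cB^n(\sqrt p\,r_n)$ and call a list \emph{bad} if $\arad^2\le\nu r_n^2$. Let $\phi(s)=(s/\sigma_L)^{L-1}(p-s)$. This function increases on $[0,\nu]$, and the hypothesis on $R$ says exactly that $\phi(\nu)<p$.

Let $s_i=i\nu/m$ for $0\le i\le m$. Fix a lattice $\Lambda$ for which \eqref{eqn:lists} holds at $s_1,\dots,s_m$, and choose $\vt$ uniformly in $\bR^n/\Lambda$. By \eqref{eqn:avg}, a list in the ball with $\arad^2\ge s_{i-1}r_n^2$ has its centroid in a ball of volume $(p-s_{i-1})^{n/2}$. So the number $Y$ of bad lists of $\Lambda+\vt$ in the ball satisfies
\[
\bE Y\le e^{\eps n}\sum_{i=1}^m\big[(s_i/\sigma_L)^{L-1}(p-s_{i-1})\big]^{n/2}\le me^{\eps n}\big(\phi(\nu)+O(1/m)\big)^{n/2}.
\]
For $m$ large and $\eps$ small, this is at most $p^{n/2}e^{-2\eta n}$ for some $\eta>0$.

The number $X$ of points of $\Lambda+\vt$ in the ball has mean $p^{n/2}$. So some $\vt$ gives $X-e^{\eta n}Y\ge\frac12p^{n/2}$. For that $\vt$, remove one point from each bad list.
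\end{proof}

\section{Upper bounds}
\label{sec:ub}

Points of a ball can be lifted to the sphere of the same radius by adding one coordinate. This does not decrease the Chebyshev radius of any list. We therefore work with unit vectors, in a space of any dimension.

The first lemma compares a list with a regular simplex. Sums over $i,j$ run over ordered pairs.

\begin{lemma}
\label{lem:perturb}
Let $\kappa\ge0$. Let $D=(d_{ij})$ be a symmetric $L\times L$ matrix with zero diagonal and $|d_{ij}|\le\frac1{2L}$. If the unit vectors $\vx_1,\dots,\vx_L$ satisfy $\inprod{\vx_i}{\vx_j}\ge d_{ij}-\kappa$ for $i\ne j$, then
\[
\rad^2(\vx_1,\dots,\vx_L)\le\frac{L-1}{L}(1+\kappa)-\frac1{L^2}\Big(\sum_{i,j}d_{ij}-2L\sum_{i,j}d_{ij}^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\vp=\sum_iw_i\vx_i$ be the point of the convex hull nearest to the origin, where $w$ is a probability vector. Then $\inprod{\vx_i}{\vp}\ge\norm{\vp}^2$ for all $i$, so
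\begin{equation}
\rad^2(\vx_1,\dots,\vx_L)\le\max_i\norm{\vx_i-\vp}^2\le1-\norm{\vp}^2.
\label{eqn:nearest}
\end{equation}
Write $w=\frac1L\mathbf 1+v$ with $v\perp\mathbf 1$. Since $w\ge0$ and $D$ has operator norm at most $\frac12$,
\begin{align*}
\norm{\vp}^2&\ge(1+\kappa)\norm{w}^2-\kappa+w^\top Dw\\
&\ge\frac{1+\kappa}{L}-\kappa+\frac1{L^2}\sum_{i,j}d_{ij}+\frac12\norm{v}^2-\frac2L\norm{v}\,\norm{D\mathbf 1}.
\end{align*}
The last two terms add up to at least $-\frac{2}{L^2}\norm{D\mathbf 1}^2$, and $\norm{D\mathbf 1}^2\le L\sum_{i,j}d_{ij}^2$.
\end{proof}

The second lemma is the usual Ramsey argument.

\begin{lemma}
\label{lem:cap}
Let $\eta>0$ and $0\le\rho\le\min\{1,\eta^2/2\}$. Let $\cC$ be a set of unit vectors with $\rad_L^2(\cC)>\frac{L-1}{L}(1-\rho)$. For every unit vector $\vu$, at most $F(L,\eta)$ points $\vx\in\cC$ have $\inprod{\vx}{\vu}\ge\eta$, where $F(L,\eta)$ is finite and depends only on $L$ and $\eta$.
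\end{lemma}

\begin{proof}
Colour a pair of such points red if its inner product is at least $\eta^2/2$, and blue otherwise. In a red clique of size $L$, every convex combination has squared norm at least $\frac{1-\rho}{L}+\rho$. By \eqref{eqn:nearest} the clique would have $\rad^2\le\frac{L-1}{L}(1-\rho)$, so none exists. The sum $\vv$ of a blue clique of size $m$ satisfies $m^2\eta^2\le\norm{\vv}^2\le m+m^2\eta^2/2$, so $m\le2/\eta^2$. Apply Ramsey's theorem.
\end{proof}

\subsection{Plotkin bound}

\begin{theorem}
\label{thm:plotkin}
For every $L\in\bZ_{\ge2}$ there is $M_0(L)$ with the following property. Any $M\ge M_0(L)$ points in a Euclidean unit ball, of any dimension, contain an $L$-list with
\begin{equation}
\rad^2\le\frac{L-1}{L}\cdot\frac{M}{M-1}.
\label{eqn:plotkin}
\end{equation}
Consequently, let $N=\frac{L-1}{L}P(1+\rho)$ with $0<\rho\le1/M_0(L)$, and let $n\ge\lceil1/\rho\rceil-1$. Then the largest $(P,N,L-1)$-multiple packing in $\bR^n$ has exactly $\lceil1/\rho\rceil$ points. The same holds for average-radius packings.
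\end{theorem}

\begin{remark}
Every $L$-list in the regular simplex with $M$ vertices has both squared radii equal to the right side of \eqref{eqn:plotkin}. Some lower bound on $M$ is needed. For $L=3$ and $M=4$, the square has $\rad_3^2=1$, which exceeds $8/9$.
\end{remark}

We need one more lemma. The injectivity in its proof is a special case of a theorem of Gottlieb \cite{Got66}.

\begin{lemma}
\label{lem:l1}
For every $L\in\bZ_{\ge2}$ there is $c_L>0$ with the following property. Let $M\ge L+2$, and let $(d_{ij})$ be a symmetric $M\times M$ matrix with zero diagonal. Let $\Delta$ be the mean of $|d_{ij}|$ over $i\ne j$, and let $S_A=\sum_{i,j\in A}d_{ij}$. Then a uniformly random $L$-subset $A\subset[M]$ satisfies $\bE|S_A|\ge c_L\Delta$.
\end{lemma}

\begin{proof}
First let $M=L+2$. It suffices to show that $d=0$ if all $S_A$ vanish, since both sides are then norms on one finite-dimensional space. Put $t=\sum_{i<j}d_{ij}$ and $t_i=\sum_jd_{ij}$. Taking $A$ to be the complement of $\{i,j\}$ gives
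\[
t-t_i-t_j+d_{ij}=0.
\]
Summing over $j\ne i$ gives $(L-1)(t-t_i)=0$. Hence $2t=\sum_it_i=(L+2)t$. So $t=0$, all $t_i=0$, and $d=0$.

For larger $M$, average the inequality over all $(L+2)$-subsets of $[M]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plotkin}]
Fix $\gamma>0$ with $\gamma\le\frac1{2L^3}$ and $\gamma<\frac{c_L}{4L^5}$. Put $\kappa=\frac1{M-1}$. Suppose that the unit vectors $\vx_1,\dots,\vx_M$ have $\rad^2>\frac{L-1}{L}(1+\kappa)$ on every $L$-list. We derive a contradiction for $M$ large in terms of $L$.

\emph{Step 1: all inner products are less than $\gamma/2$.}
Suppose that $\inprod{\vx_1}{\vx_2}\ge\gamma/2$, and put $\eta=\gamma/(4L^2)$. By Lemma~\ref{lem:cap} with $\rho=0$, each point has inner product at most $-\eta$ with at most $F(L,\eta)$ others. If $M>L(F(L,\eta)+1)$, we can therefore add $L-2$ points to $\vx_1,\vx_2$ one at a time, keeping every new inner product at least $-\eta$.

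Apply Lemma~\ref{lem:perturb} to this list with $\kappa$ replaced by $0$, with $d_{12}=d_{21}=\gamma/2$, and with all other off-diagonal entries equal to $-\eta$. Then $\sum d_{ij}\ge3\gamma/4$, while $2L\sum d_{ij}^2\le2L\gamma^2\le\gamma/2$. So the list has $\rad^2<\frac{L-1}{L}$, which is impossible.

\emph{Step 2: the points form a regular simplex.}
Take $M$ so large that $\kappa\le\gamma/2$. For $i\ne j$ define
\[
d_{ij}=\max\big\{\inprod{\vx_i}{\vx_j}+\kappa,\ -L^2\gamma\big\},
\]
and let $S_A$ and $\Delta$ be as in Lemma~\ref{lem:l1}. By Step~1, $-L^2\gamma\le d_{ij}\le\gamma$. Moreover
\[
\sum_{i\ne j}d_{ij}\ge\sum_{i\ne j}\big(\inprod{\vx_i}{\vx_j}+\kappa\big)=\Big\|\sum_i\vx_i\Big\|^2\ge0,
\]
so $\bE S_A\ge0$.

Suppose that $S_A>0$. Then no entry indexed by $A$ equals $-L^2\gamma$, because the other entries could not compensate for it. So $d_{ij}=\inprod{\vx_i}{\vx_j}+\kappa$ on $A$. As $L^2\gamma\le\frac1{2L}$, Lemma~\ref{lem:perturb} and our assumption give
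\[
S_A<2L\sum_{i,j\in A}d_{ij}^2\le2L^3\gamma\sum_{i,j\in A}|d_{ij}|.
\]
Thus $\bE\max\{S_A,0\}\le2L^5\gamma\Delta$. Since $\bE S_A\ge0$, Lemma~\ref{lem:l1} yields
\[
c_L\Delta\le\bE|S_A|\le2\,\bE\max\{S_A,0\}\le4L^5\gamma\Delta.
\]
By the choice of $\gamma$, this forces $\Delta=0$. So all inner products equal $-\kappa$. Lemma~\ref{lem:perturb} with $D=0$ now contradicts our assumption. This proves \eqref{eqn:plotkin}.

For the last statement, take $M=\lceil1/\rho\rceil+1$. Then $\frac{M}{M-1}\le1+\rho$, so no packing has $M$ points. For $M=\lceil1/\rho\rceil$ we have $\frac M{M-1}>1+\rho$. So the regular simplex with that many vertices, inscribed in $\cB^n(\sqrt{nP})$, is an average-radius packing.
\end{proof}

\subsection{Below the Plotkin point}

\begin{theorem}
\label{thm:low}
Let $L\in\bZ_{\ge2}$ and $0<\rho\le\frac1{6L^6}$. Let $\cC$ be a finite set of unit vectors with $\rad_L^2(\cC)>\frac{L-1}{L}(1-\rho)$. If $|\cC|$ is large in terms of $L$ and $\rho$, there is $\cC'\subset\cC$ with $|\cC'|\ge\frac\rho2|\cC|$ such that
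\begin{enumerate}
\item all pairwise inner products in $\cC'$ are less than $6L^3\rho$;
\item $\arad_L^2(\cC')>\frac{L-1}{L}\big(1-\rho-36L^{11}\rho^2\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\vm$ be the centroid of $\cC$, and let $\cC'=\{\vx\in\cC:\inprod{\vx}{\vm}\ge-\rho\}$. The numbers $\inprod{\vx}{\vm}$ are at most $1$ and have mean $\norm{\vm}^2\ge0$. Hence $|\cC'|\ge\frac{\rho}{1+\rho}|\cC|$.

\emph{Part 1.} Take distinct $\vx_1,\vx_2\in\cC'$ with positive inner product, and put $g=\min\{\inprod{\vx_1}{\vx_2},\frac1{4L}\}$. Draw $\vx_3,\dots,\vx_L$ independently and uniformly from $\cC$. Call an inner product \emph{new} if it belongs to a pair $i\ne j$ other than $\{1,2\}$, and let $S$ be the sum of the new inner products over ordered pairs. Then $|S|\le L^2$ and $\bE S\ge-4(L-2)\rho$.

Put $\eta=\sqrt{2\rho}$, which is at most $\frac1{2L}$. By Lemma~\ref{lem:cap}, with probability at least $1-L^2F(L,\eta)/|\cC|$ all new inner products are less than $\eta$ in absolute value. In that case the $L$ points are distinct. If $|\cC|$ is large, some such outcome also has $S\ge-4L\rho$.

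Apply Lemma~\ref{lem:perturb} to this outcome, with $\kappa=0$, with $d_{12}=d_{21}=g$, and with the new inner products as the other entries. Using $4Lg^2\le g$, we get
\[
\frac{L-1}{L}-\rho<\rad^2\le\frac{L-1}{L}-\frac{g-4L\rho-4L^3\rho}{L^2}.
\]
So $g<(L^2+4L+4L^3)\rho\le6L^3\rho\le\frac1{4L}$. In particular $g=\inprod{\vx_1}{\vx_2}$.

\emph{Part 2.} Let $\cL$ be an $L$-list in $\cC'$, and let $S$ now be the sum of its inner products over all ordered pairs of distinct points. By \eqref{eqn:avg}, $\arad^2(\cL)=\frac{L-1}{L}-S/L^2$. So we may assume that $S>0$. By Part~1, every inner product in $\cL$ then has absolute value at most $3L^5\rho\le\frac1{2L}$. Lemma~\ref{lem:perturb} with $\kappa=0$ gives
\[
\frac{L-1}{L}(1-\rho)<\rad^2(\cL)\le\arad^2(\cL)+18L^{11}\rho^2,
\]
and the claim follows because $\frac{L}{L-1}\le2$.
\end{proof}

\begin{corollary}
\label{cor:low}
Let $N_\rho=\frac{L-1}{L}P(1-\rho)$ and $0<\rho\le\frac1{6L^6}$. Then
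\[
C_{L-1}(P,N_\rho)\le\ol C_{L-1}\big(P,N_{\rho+36L^{11}\rho^2}\big).
\]
Moreover, $C_{L-1}(P,N_\rho)=O_L(\rho^2\ln\frac1\rho)$ as $\rho\to0$.
\end{corollary}

\begin{proof}
Lift a code of positive rate to a sphere in $\bR^{n+1}$ and pass to the subcode given by Theorem~\ref{thm:low}. Neither step changes the asymptotic rate. Part~2 gives the first claim. Part~1 and Theorem~\ref{thm:kl} with $s=6L^3\rho$ give the second, since $a=O(s^2)$.
\end{proof}

\section{Open questions}
\label{sec:open}

\begin{enumerate}
\item Can any packing exceed the rate \eqref{eqn:threshold}? For $L=2$ this asks for an exponential improvement on the Minkowski--Hlawka bound. By Theorem~\ref{thm:det}, it would suffice to find lattices of determinant one with $\tau_{L-1}\ge(1+\eps)r_n$.

\item What is the exact threshold of a random lattice for a given convex body? A natural guess is that it is governed by the volume of Schneider's higher-order difference body \cite{Sch70}. Theorem~\ref{thm:random} confirms this for the ball.

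\item What is the least $M_0(L)$ in Theorem~\ref{thm:plotkin}? Our proof goes through Ramsey numbers and is unlikely to give the right order.

\item Can the term $36L^{11}\rho^2$ be removed from Corollary~\ref{cor:low}? The two notions of multiple packing would then have the same capacity on an interval below the Plotkin point.
\end{enumerate}

\end{document}
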